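\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Sharp Spectral Bounds of Every Order]
{Sharp Explicit Spectral Bounds of Every Order for One-Dimensional Diffusion Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_D=-\frac12\frac d{dx}a\frac d{dx}-b\frac d{dx}$ act on the half-line, with the Dirichlet condition at the origin, or on the whole line. The formulas of Kac--Krein, Muckenhoupt and Pinsky locate the bottom of its spectrum and of its essential spectrum within a factor of $4$. For every $n\ge1$ we give formulas, built from $n+1$ successive integrals of the coefficients, which locate both numbers within the factor $\sec^2\frac{\pi}{n+2}$. These factors are $4,\,2,\,6-2\sqrt5,\,\frac43,\dots$, and they tend to $1$. For every $n$ the upper and lower bounds are both sharp. For the bottom of the spectrum, we also show that no other function of the same integrals gives a smaller factor.
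\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

In this paper we express the bottom of the spectrum and the bottom of the essential spectrum of a one-dimensional diffusion operator through finitely many integrals of its coefficients, with any prescribed relative accuracy. The number of integrals depends on the accuracy alone, and not on the operator. Our starting point is Theorem 1 of Pinsky \cite{P09}, which determines these two numbers within a factor of $4$. We show that it is the case $n=1$ of a sequence of sharp estimates in which the factor is $\sec^2\frac\pi{n+2}$.

The half-line $R^+=(0,\infty)$ is treated first. Assume that $a\in C^1([0,\infty))$ is positive and that $b\in C([0,\infty))$, and put $B(x)=\int_0^x\frac ba\,dy$. By
$$
H_D=-\frac12\frac d{dx}a\frac d{dx}-b\frac d{dx}
$$
we mean the self-adjoint operator on $L^2(R^+,e^{2B}dx)$ associated with the closure of the form $\frac12\int a(f')^2e^{2B}dx$ on $C_0^1(R^+)$. In particular,
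\begin{equation}\label{var}
2\inf\sigma(H_D)=\inf_{0\ne f\in C^1_0(R^+)}\frac{\int a(f')^2e^{2B}dx}{\int f^2e^{2B}dx}.
\end{equation}
Following \cite{P09}, let $h(x)=\int_x^\infty\frac1ae^{-2B}dy$ if this integral converges, and let $h=1$ if it diverges. Put
\begin{equation}\label{srho}
s(x)=\int_0^x\frac{e^{-2B}}{ah^2}\,dy,\qquad \rho=h^2e^{2B}.
\end{equation}
In the convergent case $s=\frac1h-\frac1{h(0)}$, so $s(\infty)=\infty$ in both cases.

Define functions $M_0,M_1,M_2,\dots$ by
\begin{equation}\label{M}
\begin{gathered}
M_0=\frac1s,\qquad M_k(x)=\int_x^\infty\rho_k(y)\,dy\quad(k\ge1),\\
\text{where}\quad\rho_1=\rho,\qquad \rho_{k+1}=M_k^2\Big(\frac1{M_{k-1}}\Big)'.
\end{gathered}
\end{equation}
For instance, $M_2=\int_x^\infty M_1^2s'\,dy$ and $M_3=\int_x^\infty (M_2/M_1)^2\rho\,dy$. As long as the integrals converge, $M_k$ is a positive $C^1$ function with $M_k'<0$ and $M_k(\infty)=0$.

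For $n\ge1$ and positive numbers $t_0,\dots,t_n$, let
\begin{equation}\label{Lambda}
\Lambda_n(t_0,\dots,t_n)=\left(\max_{0\ne\xi\in R^{n+1}}
\frac{2\sum_{k=1}^nt_k\xi_{k-1}\xi_k}{\sum_{k=0}^nt_k\xi_k^2}\right)^2 .
\end{equation}
With $c_k=t_k/t_{k-1}$, this is the squared norm of the Jacobi matrix of size $n+1$ with zero diagonal and off-diagonal entries $\sqrt{c_1},\dots,\sqrt{c_n}$. It is nondecreasing in $n$ and in each $c_k$. Writing $S_n=c_1+\dots+c_n$, one has
$$
\begin{gathered}
\Lambda_1=c_1,\qquad \Lambda_2=c_1+c_2,\qquad
\Lambda_3=\tfrac12\Big(S_3+\sqrt{S_3^2-4c_1c_3}\Big),\\
\Lambda_4=\tfrac12\Big(S_4+\sqrt{S_4^2-4(c_1c_3+c_1c_4+c_2c_4)}\Big).
\end{gathered}
$$
We abbreviate $\Lambda_n(M_0(x),\dots,M_n(x))$ to $\Lambda_n(x)$.

\begin{theorem}\label{T1}
Let $n\ge1$ and put
$$
\Omega_n^+=\sup_{x>0}\Lambda_n(x),\qquad \hat\Omega_n^+=\limsup_{x\to\infty}\Lambda_n(x),
$$
both being $\infty$ if one of $M_1,\dots,M_n$ diverges. Then
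\begin{equation}\label{spec}
\frac{\cos^2\frac\pi{n+2}}{2\Omega^+_n}\le\inf\sigma(H_D)\le\frac1{2\Omega^+_n}
\end{equation}
and
\begin{equation}\label{essspec}
\frac{\cos^2\frac\pi{n+2}}{2\hat\Omega^+_n}\le\inf\ess(H_D)\le\frac1{2\hat\Omega^+_n}.
\end{equation}
For every $n$, the constants in all four inequalities are best possible.
\end{theorem}

Here $1/0=\infty$, $1/\infty=0$ and $\inf\emptyset=\infty$.

\begin{remark}
Since $\Lambda_1(x)=s(x)M_1(x)$, the inequalities for $n=1$ are exactly those of \cite[Theorem 1]{P09}. One more integral halves the factor:
$$
\frac1{4\Omega_2^+}\le\inf\sigma(H_D)\le\frac1{2\Omega_2^+},\qquad
\Omega_2^+=\sup_{x>0}\Big(sM_1+\frac1{M_1}\int_x^\infty M_1^2s'\,dy\Big).
$$
Letting $n\to\infty$ gives the exact formulas
$$
\inf\sigma(H_D)=\lim_{n\to\infty}\frac1{2\Omega_n^+},\qquad
\inf\ess(H_D)=\lim_{n\to\infty}\frac1{2\hat\Omega_n^+}.
$$
The relative error of the $n$-th term is at most $\tan^2\frac\pi{n+2}$, whatever $a$ and $b$ may be. Under the additional hypotheses of \cite[Theorem 1]{P09}, the same bounds hold for the unitarily equivalent operator $H_S=-\frac12\frac d{dx}a\frac d{dx}+\frac12(\frac{b^2}a+b')$.
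\end{remark}

\begin{remark}
The factor $4$ goes back to Hille's oscillation criteria \cite{Hi}, to Kac and Krein \cite{KK58} and to Muckenhoupt \cite{Mu}. For later treatments see Chen \cite{C00}, Wang \cite{W} and, for the essential spectrum, Remling and Scarbrough \cite[Theorem 4.1]{RS}. The ratio $M_2/M_1$ by itself is the quantity in the criteria of Opial \cite{O} and Tomaselli \cite{T}. Many other expressions comparable to $\Omega_1^+$ are known; see \cite{GKP}.

The earlier work closest in aim to ours is the approximating procedure of Chen \cite{C01}; see also \cite[Theorem 3 and Corollary 1]{CWZ}, stated for the dual boundary conditions. It applies the Green operator repeatedly to test functions, and yields sequences of upper and lower bounds for $\inf\sigma(H_D)$ which improve on the basic ones. However, the ratio that those statements guarantee for all coefficients is still $4$. We do not know of an earlier sequence of explicit bounds with universal ratios proved to tend to $1$, for either the spectrum or the essential spectrum. In Remark \ref{Chen} we show that Chen's first upper bound is accurate within a factor of $2$.
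\end{remark}

\begin{remark}
Several ingredients of the proof are classical. The step from $(M_{k-1},M_k)$ to $(M_k,M_{k+1})$ is a Darboux transformation, which combines Krein's passage to the dual string with the $h$-transform used in \cite{P09}. The ratios $M_k/M_{k-1}$ are coefficients of a Stieltjes continued fraction for the logarithmic derivative of a solution; see \cite{KK74} for the theory of strings and such fractions. From this point of view the upper bounds in Theorem \ref{T1} are the expected result of truncating a Jacobi matrix.

The main new point is the lower bound. It rests on a quadratic barrier built from two values of the spectral parameter. The cosine enters through multiplication by a slowly rotating phase, as in the IMS localization formula. The same constant is familiar from Fej\'er's inequality and from \cite{HH}.
\end{remark}

The next theorem shows that $\Lambda_n$ makes the best possible use of the values of $M_0,\dots,M_n$ at a point.

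\begin{theorem}\label{T2}
Let $n\ge1$ and $t_0,\dots,t_n>0$. The supremum of $\inf\sigma(H_D)$ over all $a,b$ for which $M_k(1)=t_k$, $0\le k\le n$, equals $1/(2\Lambda_n(t_0,\dots,t_n))$.

Consequently, let $\Psi\ge0$ be any function of $n+1$ variables, and put $\Omega_\Psi=\sup_{x>0}\Psi(M_0(x),\dots,M_n(x))$. If
$$
\frac c{2\Omega_\Psi}\le\inf\sigma(H_D)\le\frac1{2\Omega_\Psi}
$$
for all $a,b$ for which $M_1,\dots,M_n$ are finite, then $\Psi\le\Lambda_n$ and $c\le\cos^2\frac\pi{n+2}$.
\end{theorem}

Finally we consider the whole line. Let $0<a\in C^1(R)$ and $b\in C(R)$, and define $H_D$ by the same form on $C_0^1(R)$. Let $\hat\Omega_n^-$ denote the quantity $\hat\Omega_n^+$ for the reflected coefficients $a(-x)$, $-b(-x)$, and put $\hat\Omega_n=\max(\hat\Omega_n^+,\hat\Omega_n^-)$.

If $\int\frac1ae^{-2B}dy$ diverges at both ends of $R$, put $\Omega_n=\infty$. Otherwise, keep the definitions of $h$ and $\rho$, and replace the lower limit $0$ in \eqref{srho} by $-\infty$. Then $s$ maps $R$ onto $(0,\infty)$. Define $M_k$ by \eqref{M} and put $\Omega_n=\sup_{x\in R}\Lambda_n(x)$, with the same convention about divergence as before.

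\begin{theorem}\label{T3}
For $H_D$ on $R$ and every $n\ge1$,
$$
\frac{\cos^2\frac\pi{n+2}}{2\Omega_n}\le\inf\sigma(H_D)\le\frac1{2\Omega_n},\qquad
\frac{\cos^2\frac\pi{n+2}}{2\hat\Omega_n}\le\inf\ess(H_D)\le\frac1{2\hat\Omega_n}.
$$
\end{theorem}

Section 2 contains the examples which show that the constants are sharp. Section 3 reduces Theorems \ref{T1} and \ref{T3} to a proposition about positive solutions, and that proposition is proved in section 4. Theorem \ref{T2} is proved in section 5.

\section{Examples}

\noindent\emph{The Lower Bounds.} A single operator attains them for all $n$.

\begin{proposition}\label{P1}
If $a=1$ and $b=-\frac12$, then the left-hand inequalities in \eqref{spec} and \eqref{essspec} are equalities for every $n$.
\end{proposition}

\begin{proof}
The operator is unitarily equivalent to $-\frac12\frac{d^2}{dx^2}+\frac18$, so both infima equal $\frac18$. Here $h=1$, $s=e^x-1$ and, by induction, $M_k=e^{-x}$ for all $k\ge1$. Thus $c_1=1-e^{-x}$ and $c_k=1$ for $k\ge2$. The Jacobi matrix of size $n+1$ with all $c_k=1$ has norm $2\cos\frac\pi{n+2}$. Hence $\Omega_n^+=\hat\Omega_n^+=4\cos^2\frac\pi{n+2}$.
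\end{proof}

\noindent\emph{The Upper Bounds.} It is convenient to prescribe $s$ and $\rho$. Suppose that $s'$ and $\rho$ are positive $C^1$ functions on $[0,\infty)$, with $s(0)=0$, $s(\infty)=\infty$ and $\rho(0)=1$. Then $s$ and $\rho$ arise, with $h=1$, from the coefficients
\begin{equation}\label{inverse}
a=\frac1{s'\rho},\qquad b=\frac{a\rho'}{2\rho}.
\end{equation}
Let $\phi\ge0$ be smooth, supported in $(0,1)$, with integral $1$.

\begin{proposition}\label{P2}
For $q\ge2$, let $s(x)=x$ and
$$
\rho(x)=e^{-qx}+\sum_{j\ge1}q^{-j}\phi(x-q^j).
$$
Put $A_q=q^{-2}+(1+q^{-1})(1-q^{-1/2})^{-2}$, so that $A_q\to1$ as $q\to\infty$. Then for every $n$, both $2\Omega_n^+\inf\sigma(H_D)$ and $2\hat\Omega_n^+\inf\ess(H_D)$ are at least $1/A_q$.
\end{proposition}

\begin{proof}
Since $s(q^j)M_1(q^j)\ge1$, we have $\Omega_n^+\ge\hat\Omega_n^+\ge\hat\Omega_1^+\ge1$. As $ae^{2B}=1$, it suffices by \eqref{var} to show that $\int f^2\rho\le A_q\int(f')^2$ for $f\in C_0^1(R^+)$.

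From $f^2(x)\le x\int(f')^2$ we get $\int f^2e^{-qx}\le q^{-2}\int(f')^2$. Next let $I_1=(0,q+1)$ and $I_j=(q^{j-1}+1,q^j+1)$ for $j\ge2$, and let $g_j$ be the norm of $f'$ in $L^2(I_j)$. The length of $I_j$ is at most $(1+q^{-1})q^j$. So for $x\le q^j+1$,
$$
q^{-j/2}|f(x)|\le(1+q^{-1})^{1/2}\sum_{i\le j}q^{-(j-i)/2}g_i .
$$
By Young's convolution inequality, the sum in $\rho$ contributes at most $(1+q^{-1})(1-q^{-1/2})^{-2}\sum g_i^2$ to $\int f^2\rho$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T3}}

Let $I$ be $R^+$ or $R$, with $s$ mapping $I$ onto $(0,\infty)$, and write $u_s=u'/s'$. The function $hu$ solves $H_D(hu)=\frac\lambda2hu$ if and only if
\begin{equation}\label{ode}
(u_s)'+\lambda\rho u=0.
\end{equation}
Let $H_D^{(l,\infty)}$ be the operator defined by the form on $C_0^1((l,\infty))$. We use two standard facts, in the form in which they appear in \cite[section 3]{P09}. The first comes from criticality theory \cite[chapter 4]{P95}, and holds also when $(l,\infty)=I$:
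\begin{equation}\label{AP}
\lambda\le2\inf\sigma(H_D^{(l,\infty)})\iff\eqref{ode}\text{ has a positive solution on }(l,\infty).
\end{equation}
The second is Persson's theorem \cite{Pe}, which for $H_D$ on $R^+$ reads
\begin{equation}\label{Persson}
\inf\ess(H_D)=\lim_{l\to\infty}\inf\sigma(H_D^{(l,\infty)}).
\end{equation}
The following proposition is proved in the next section.

\begin{proposition}\label{key}
Let $n\ge1$.

\noindent i. Let $\lambda>0$, and let $u$ be a positive solution of \eqref{ode} on $(l,\infty)\subset I$. Then all the $M_k$ are finite, and $\lambda\Lambda_n(x)\le1$ at every $x>l$ at which $u-su_s\ge0$.

\noindent ii. Let $M_1,\dots,M_n$ be finite, let $l\in I$ and $\mu>0$, and assume that $\mu\Lambda_n(x)<1$ for all $x\ge l$. Then \eqref{ode} with $\lambda=\mu\cos^2\frac\pi{n+2}$ has a positive solution on $[l,\infty)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
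If some $M_k$ diverges, then part (i), \eqref{AP} and \eqref{Persson} show that both infima vanish. So assume that $M_1,\dots,M_n$ are finite.

For the lower bounds, let $0<\mu<1/\Omega_n^+$. Part (ii) and \eqref{AP} give
$$
2\inf\sigma(H_D^{(l,\infty)})\ge\mu\cos^2\tfrac\pi{n+2}
$$
for every $l>0$. Each test function in \eqref{var} is supported in some $(l,\infty)$ with $l>0$, so the lower bound in \eqref{spec} follows. If instead $0<\mu<1/\hat\Omega_n^+$, the same inequality holds for all large $l$, and \eqref{Persson} gives the lower bound in \eqref{essspec}.

For the upper bound in \eqref{spec}, let $0<\lambda\le2\inf\sigma(H_D)$, and let $u$ be a positive solution on $I$. As a function of $s\in(0,\infty)$ it is concave and positive, so each of its tangent lines is nonnegative at $s=0$. This says that $u-su_s\ge0$ everywhere. By part (i), $\lambda\Omega_n^+\le1$.

For the upper bound in \eqref{essspec}, let $0<\lambda<2\inf\ess(H_D)$, and let $u$ be a positive solution on some $(l,\infty)$. We have
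$$
(u-su_s)'=\lambda s\rho u>0,\qquad \Big(\frac us\Big)'=-\frac{s'}{s^2}(u-su_s).
$$
Thus either $u-su_s\ge0$ for all large $x$, or $u/s$ is increasing. In the second case $\tilde u(x)=u(x)\int_x^\infty s'u^{-2}dy$ is another positive solution, and $\tilde u\le s/u$. Then $\tilde u/s\le1/u\to0$, so $\tilde u$ belongs to the first case. Part (i), applied to $u$ or to $\tilde u$, gives $\lambda\hat\Omega_n^+\le1$.

The constants are best possible by Propositions \ref{P1} and \ref{P2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Persson's theorem on the line, $\inf\ess(H_D)$ is the smaller of the corresponding numbers for the two half-lines. So the second assertion follows from Theorem \ref{T1}. If $\int\frac1ae^{-2B}dy$ diverges at both ends, then $\inf\sigma(H_D)=0$ by \cite[Theorem 3]{P09}. Otherwise the proof of \eqref{spec} applies with $I=R$ and with $l$ ranging over $R$.
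\end{proof}

\section{Proof of Proposition \ref{key}}

We first attach to each solution of \eqref{ode} a solution of a three-term recurrence. Let $z=\sqrt\lambda$. When $M_0,\dots,M_k$ are finite, consider the system
\begin{equation}\label{sys}
\xi_k'=z\Big(\frac1{M_k}\Big)'\beta_k,\qquad \beta_k'=-z\rho_{k+1}\xi_k .
\end{equation}
For $k=0$ this is \eqref{ode}, with $\xi_0=u$ and $\beta_0=u_s/z$. If $M_{k+1}$ is also finite, define
\begin{equation}\label{step}
\xi_{k+1}=\frac{\beta_k}{M_{k+1}},\qquad \beta_{k+1}=\frac{\beta_k}z-M_{k+1}\xi_k .
\end{equation}
Using $M_{k+1}'=-\rho_{k+1}$, we find
$$
\begin{aligned}
\xi_{k+1}'&=\Big(\frac1{M_{k+1}}\Big)'(\beta_k-zM_{k+1}\xi_k)=z\Big(\frac1{M_{k+1}}\Big)'\beta_{k+1},\\
\beta_{k+1}'&=-M_{k+1}\xi_k'=-zM_{k+1}^2\Big(\frac1{M_k}\Big)'\xi_{k+1}=-z\rho_{k+2}\xi_{k+1}.
\end{aligned}
$$
So \eqref{step} maps the solutions of the $k$-th system bijectively onto those of the next one.

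Suppose that $M_0,\dots,M_n$ are finite. Let $K_z=K_z(x)$ be the symmetric tridiagonal matrix with quadratic form
$$
\langle K_z\xi,\xi\rangle=\sum_{k=0}^nM_k\xi_k^2-2z\sum_{k=1}^nM_k\xi_{k-1}\xi_k .
$$
By \eqref{Lambda}, $K_z$ is positive semidefinite if and only if $z^2\Lambda_n(x)\le1$, and positive definite if and only if $z^2\Lambda_n(x)<1$. A positive definite tridiagonal matrix with negative entries next to the diagonal has an inverse with positive entries, as the Neumann series shows.

Given a solution $u$ of \eqref{ode}, put
$$
\xi=(\xi_0,\dots,\xi_n)^T,\qquad\alpha=\frac{u-su_s}z,\qquad\beta=\beta_n,\qquad v=(\alpha,\beta)^T .
$$
Let $e_0,\dots,e_n$ be the standard basis of $R^{n+1}$, and let $E$ be the matrix with the two columns $M_0e_0$ and $e_n$. Then
\begin{equation}\label{rec}
K_z\xi=zEv.
\end{equation}
Indeed, $(K_z\xi)_0=u/s-u_s=zM_0\alpha$. For $k\ge1$, \eqref{step} gives $M_k\xi_k-zM_k\xi_{k-1}=z\beta_k$. When $k<n$, this is cancelled by the remaining term $-zM_{k+1}\xi_{k+1}=-z\beta_k$.

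\medskip
\noindent\emph{Proof of Part (i).}
Suppose that $M_0,\dots,M_k$ are finite and that $\xi_k>0$ on $(l,\infty)$; this is true for $k=0$. Then $\beta_k$ is strictly decreasing. If it were nonpositive somewhere, \eqref{sys} and $1/M_k\to\infty$ would force $\xi_k\to-\infty$. Hence $\beta_k>0$ and $\xi_k$ is increasing, so that
$$
\beta_k(x)\ge z\int_x^\infty\rho_{k+1}\xi_k\,dy\ge z\xi_k(x)M_{k+1}(x).
$$
Thus $M_{k+1}$ is finite and $\xi_{k+1}>0$. By induction, all the $M_k$ are finite and all the $\xi_k$ and $\beta_k$ are positive.

At a point where $\alpha\ge0$, the entries of $K_z\xi$ are nonnegative by \eqref{rec}. Any real vector $\eta$ can be written as $\eta_k=\varphi_k\xi_k$, and then
$$
\langle K_z\eta,\eta\rangle=\sum_{k=0}^n\varphi_k^2\xi_k(K_z\xi)_k+z\sum_{k=1}^nM_k\xi_{k-1}\xi_k(\varphi_k-\varphi_{k-1})^2\ge0 .
$$
Therefore $\lambda\Lambda_n(x)\le1$.\hfill$\square$

\medskip
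\noindent\emph{Proof of Part (ii).}
Put $\gamma=\frac\pi{n+2}$ and $\zeta=\sqrt\mu$, so that $z=\zeta\cos\gamma$. Both $K_z$ and $K_\zeta$ are positive definite on $[l,\infty)$. Define $C^1$ functions $f_\pm,g,G,X,Y$ on this interval by
$$
\begin{aligned}
F_z&=z^2E^TK_z^{-1}E=\begin{pmatrix}f_-&g\\ g&f_+\end{pmatrix},\\
F_\zeta&=\zeta^2E^TK_\zeta^{-1}E=\begin{pmatrix}f_-+X&G\\ G&f_++Y\end{pmatrix}.
\end{aligned}
$$
Note that $g,G>0$. We will show that along a solution of \eqref{ode}, the quantity $X\alpha^2-Y\beta^2$ stays negative once it is negative.

\smallskip
\noindent\emph{Step 1: an algebraic inequality.} We claim that at every $x\ge l$,
\begin{equation}\label{XY}
X>0,\qquad Y>0,\qquad\sqrt{XY}\ge g+G .
\end{equation}
In this step $v=(\alpha,\beta)^T$ is an arbitrary real vector, and $\xi=zK_z^{-1}Ev$. Put
$$
\tilde v=(\alpha,-\beta)^T,\qquad y=\zeta E\tilde v,\qquad\eta_k=e^{i(k+1)\gamma}\xi_k\quad(0\le k\le n),
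$$
and use the Hermitian inner product. Since $\operatorname{Re}(\eta_{k-1}\bar\eta_k)=\xi_{k-1}\xi_k\cos\gamma$,
$$
\langle K_\zeta\eta,\eta\rangle=\langle K_z\xi,\xi\rangle=\langle F_zv,v\rangle .
$$
Since $\cos((n+1)\gamma)=-\cos\gamma$,
$$
\operatorname{Re}\langle y,\eta\rangle=\zeta\cos\gamma\,(M_0\alpha\xi_0+\beta\xi_n)=\langle F_zv,v\rangle .
$$
As $K_\zeta$ is positive definite, it follows that
$$
\langle F_\zeta\tilde v,\tilde v\rangle=\langle K_\zeta^{-1}y,y\rangle
\ge2\operatorname{Re}\langle y,\eta\rangle-\langle K_\zeta\eta,\eta\rangle=\langle F_zv,v\rangle .
$$
This says that $X\alpha^2+Y\beta^2\ge2(g+G)\alpha\beta$ for all real $\alpha$ and $\beta$, which proves \eqref{XY}.

\smallskip
\noindent\emph{Step 2: a matrix Riccati equation.} Now let $\xi$ and $v$ come from a solution $u$ of \eqref{ode}. By \eqref{rec}, $F_zv=(zM_0\xi_0,\,z\xi_n)^T$. Introduce the positive functions
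$$
p_-=s^2\rho,\qquad p_+=\rho_{n+1},\qquad r_-=\frac{s'}{s^2},\qquad r_+=\Big(\frac1{M_n}\Big)'.
$$
From \eqref{ode}, and from \eqref{sys} with $k=n$,
$$
\begin{aligned}
\alpha'&=zs\rho u=p_-\,zM_0\xi_0,&\qquad(zM_0\xi_0)'&=z(u/s)'=-\lambda r_-\alpha,\\
\beta'&=-p_+\,z\xi_n,&(z\xi_n)'&=\lambda r_+\beta .
\end{aligned}
$$
In matrix form,
\begin{equation}\label{v}
v'=\diag(p_-,-p_+)F_zv,\qquad(F_zv)'=\lambda\diag(-r_-,r_+)v .
\end{equation}
If $v(x)=0$, then $\xi(x)=0$ by \eqref{rec}, so $u(x)=u_s(x)=0$. Thus for each $x$, the map $u\mapsto v(x)$ is an isomorphism of the solution space onto $R^2$. Therefore \eqref{v} implies
$$
F_z'=\lambda\diag(-r_-,r_+)-F_z\diag(p_-,-p_+)F_z .
$$
The same argument applies with $\zeta,\mu$ in place of $z,\lambda$. Subtracting the diagonal entries of the two equations gives
\begin{equation}\label{XYprime}
\begin{aligned}
X'&=-(\mu-\lambda)r_--p_-(X^2+2Xf_-)+p_+(G^2-g^2),\\
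Y'&=(\mu-\lambda)r_++p_+(Y^2+2Yf_+)-p_-(G^2-g^2).
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 3: the barrier.} Let $u$ be the solution of \eqref{ode} with $\alpha(l)=0$ and $\beta(l)=1$, and put
$$
\Phi=X\alpha^2-Y\beta^2 .
$$
By \eqref{v}, $\alpha'=p_-(f_-\alpha+g\beta)$ and $\beta'=-p_+(g\alpha+f_+\beta)$. When these are combined with \eqref{XYprime}, the terms containing $f_\pm$ cancel, and we obtain
\begin{equation}\label{Phi}
\begin{aligned}
\Phi'={}&-(\mu-\lambda)(r_-\alpha^2+r_+\beta^2)\\
&-p_-\big[(X\alpha-g\beta)^2-G^2\beta^2\big]
-p_+\big[(Y\beta-g\alpha)^2-G^2\alpha^2\big].
\end{aligned}
\end{equation}
At a zero of $\Phi$ we have $X|\alpha|=\sqrt{XY}|\beta|$ and $Y|\beta|=\sqrt{XY}|\alpha|$. So by \eqref{XY},
$$
\begin{aligned}
|X\alpha-g\beta|&\ge(\sqrt{XY}-g)|\beta|\ge G|\beta|,\\
|Y\beta-g\alpha|&\ge(\sqrt{XY}-g)|\alpha|\ge G|\alpha| .
\end{aligned}
$$
Both brackets in \eqref{Phi} are then nonnegative. Since $v$ never vanishes and $\mu>\lambda$, we conclude that $\Phi'<0$ at every zero of $\Phi$. But $\Phi(l)=-Y(l)<0$, and at a first zero one would have $\Phi'\ge0$. Hence $\Phi<0$ on $[l,\infty)$.

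It follows that $\beta$ never vanishes, so $\beta>0$. The linear equation for $\alpha$, with $\alpha(l)=0$ and $p_-g\beta>0$, then gives $\alpha\ge0$. Consequently every entry of $\xi=zK_z^{-1}Ev$ is positive on $[l,\infty)$. In particular, $u=\xi_0>0$.\hfill$\square$

\begin{remark}\label{Chen}
On $R^+$, the first upper bound in Chen's procedure is $\inf\sigma(H_D)\le1/(2\delta')$, where
$$
\delta'=\sup_{x>0}\Big(sM_1+\frac1s\int_0^xs^2\rho\,dy\Big);
$$
see \cite{C01,CWZ}. The argument above gives the matching lower bound $\inf\sigma(H_D)\ge1/(4\delta')$, with equality for the operator of Proposition \ref{P1}.

To see this, assume that $\delta'<\infty$, and note that the proof of part (ii) does not use $s(\infty)=\infty$. Apply it with $n=2$ to $\tilde s=\int_0^xs^2\rho\,dy$ and $\tilde\rho=s'/s^2$. Then $\tilde M_1=M_0$ and $\tilde M_2=M_1$, so $\sup\tilde\Lambda_2=\delta'$. For $0<\mu<1/\delta'$ and every $l>0$, the positive function $\tilde\xi_1$ solves \eqref{ode} on $[l,\infty)$ with $\lambda=\mu/2$. The bound now follows from \eqref{AP} and \eqref{var}.
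\end{remark}

\section{Proof of Theorem \ref{T2}}

Write $t=(t_0,\dots,t_n)$. By Theorem \ref{T1}, the supremum is at most $1/(2\Lambda_n(t))$. Fix $0<\lambda<1/\Lambda_n(t)$ and let $z=\sqrt\lambda$. We construct coefficients for which $M_k(1)=t_k$ and $2\inf\sigma(H_D)\ge\lambda$.

Let $K$ be the matrix $K_z$ formed with $t_k$ in place of $M_k$; it is positive definite. Choose $\theta\in(0,1)$ so small that $\tilde K=K-\theta t_ne_ne_n^T$ is still positive definite. On $[1,\infty)$ put
$$
N_n(x)=t_ne^{1-x},\qquad N_{n+1}=\frac{\theta(1-\theta)}\lambda N_n,
$$
and run the recursion \eqref{M} backwards:
$$
\frac1{N_{k-1}(x)}=\frac1{t_{k-1}}-\int_1^x\frac{N_{k+1}'}{N_k^2}\,dy,\qquad k=n,\dots,1 .
$$
By downward induction, each $N_k$ is smooth, and both $N_k$ and $-N_k'$ lie between two positive multiples of $e^{-x}$. In particular, $N_k(\infty)=0$. So if we set $s=1/N_0$ and $\rho=-N_1'$ on $[1,\infty)$, then $M_k=N_k$ there for $0\le k\le n+1$, and $M_k(1)=t_k$ for $k\le n$.

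The pair
$$
\xi_n=e^{\theta(x-1)},\qquad\beta_n=\frac\theta zM_n\xi_n
$$
solves \eqref{sys} with $k=n$. It therefore comes, through \eqref{step}, from a solution $u$ of \eqref{ode} on $[1,\infty)$. At $x=1$, equation \eqref{rec} becomes $\tilde K\xi=zt_0\alpha e_0$. Since $\tilde K^{-1}$ has positive entries and $\xi_n(1)=1$, we get $\alpha(1)>0$ and $\xi_k(1)>0$ for $0\le k\le n$. For $k<n$ we have $\xi_k'=z(1/M_k)'M_{k+1}\xi_{k+1}$, so downward induction shows that each $\xi_k$ is positive on $[1,\infty)$. In particular, $u>0$ there.

It remains to define the coefficients on $[0,1]$. Fix a $C^2$ extension of $s$ with $s(0)=0$ and $s'>0$. Extend $\rho$ as a positive $C^1$ function with $\rho(0)=1$; this can be done with $\int_0^1\rho\,dy$ as small as we like. Define $a$ and $b$ by \eqref{inverse}. As $\int_0^1\rho\,dy\to0$, Gronwall's inequality shows that the continuation of $u$ converges uniformly on $[0,1]$ to
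$$
u(1)+(s(x)-s(1))u_s(1).
$$
This function is affine in $s$, with the positive end values $z\alpha(1)$ and $u(1)$. Hence for a suitable extension $u$ is positive on all of $R^+$, and \eqref{AP} gives $2\inf\sigma(H_D)\ge\lambda$. This proves the first assertion.

Now let $\Psi$ and $c$ be as in the theorem. For the operator just constructed, $\Psi(t)\le\Omega_\Psi\le1/\lambda$. Letting $\lambda\uparrow1/\Lambda_n(t)$ gives $\Psi\le\Lambda_n$. For the operator of Proposition \ref{P1} we then have
$$
c\le2\Omega_\Psi\inf\sigma(H_D)\le2\Omega_n^+\inf\sigma(H_D)=\cos^2\frac\pi{n+2}.
$$
\hfill$\square$

\end{document}
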